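\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ind}{\mathbb I}
\newcommand{\REV}{\mathrm{REV}}
\newcommand{\bmin}{\underline b}
\newcommand{\eps}{\varepsilon}

\title{Limit Laws and Inference for First-Price Pacing Equilibria\\ without Regularity Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liao and Kroer proved central limit theorems for the multipliers and the revenue of a first-price pacing equilibrium (FPPE) formed from $t$ sampled items, assuming smoothness and strict complementary slackness. We give a theory that needs neither assumption. In every market, sampling the items has the same effect as perturbing the budgets, up to an error of order $t^{-3/4}$. The bound is uniform over value distributions and its exponent is optimal.

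This yields necessary and sufficient conditions. The multipliers have a limit law exactly when they are directionally differentiable in the budgets, in the directions that sampling can produce, and the law is normal exactly when that derivative is linear. For every value distribution and every budget profile, the revenue central limit theorem holds at almost every scale of the budgets. At the remaining scales a limit law need not exist. We nevertheless construct a revenue confidence interval that is asymptotically valid uniformly over all value distributions, and that has the efficient length whenever revenue is differentiable in the budgets.
\end{abstract}

\section{Introduction}

Advertising platforms often evaluate a change by dividing traffic and budgets between two markets and comparing their revenues. The prices within one market are not independent observations, because budgets link the auctions. The first-price pacing equilibrium (FPPE) of \citet{conitzer} describes this link. Each buyer scales her values by a multiplier $\beta_i\le1$, and scales them down only if her budget is exhausted.

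\citet{LK23} introduced a statistical model in which the observed FPPE is formed from $t$ i.i.d.\ items and estimates the FPPE of a limit market. Their main theorem states that the observed multipliers and revenue are asymptotically linear and normal. It has two hypotheses:
\begin{itemize}
\item[] \textsf{SMO}: the map $\beta\mapsto\E[\max_i\beta_iv_i]$ is $C^2$ near the limit multipliers;
\item[] \textsf{SCS}: every buyer with multiplier one has money left.
\end{itemize}
\citet{LK24a} later found the limit law without \textsf{SCS}, but still under \textsf{SMO}.

\textsf{SMO} is a substantial restriction. It excludes ties among the highest bids, and markets with finitely many item types commonly clear through ties. For example, if two buyers value every item at $1$ and their budgets satisfy $b_1+b_2<1$, both bid $b_1+b_2$ on every item. So \textsf{SMO} can fail on an open set of budgets. This leads to the following question.
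\begin{center}
\fbox{\parbox{.8\textwidth}{\emph{For exactly which markets do the central limit theorems hold, and can we do valid inference without knowing whether ours is one of them?}}}
\end{center}
We answer both parts. As in the original model, values are bounded. Nothing else is assumed about them.

\paragraph{A representation for every market.}
The observed FPPE equals the limit FPPE with randomly perturbed budgets, up to $O_p(t^{-3/4})$ (Theorem~\ref{thm:rep}). The bound is nonasymptotic, and its constants do not depend on the value distribution. Even under \textsf{SMO} and \textsf{SCS}, it sharpens the $o_p(t^{-1/2})$ remainder of the earlier results by measuring it against a nonlinear, explicitly given term. The exponent cannot be improved.

\paragraph{Necessary and sufficient conditions for limit laws.}
Theorem~\ref{thm:iff} characterizes the markets in which the multipliers have a limit law, those in which the law is normal, and those in which revenue has an influence function. Theorem~\ref{thm:generic} shows that, for every value distribution, the multipliers are asymptotically normal for almost every budget vector. For revenue the exceptional budgets are rarer still: they meet \emph{every} ray in a set of length zero. Examples show that these statements are sharp.

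\paragraph{Inference without assumptions.}
We estimate the revenue variance from one additional equilibrium computation, with no Hessian. Adding an observable correction to the Wald interval makes it valid uniformly over all value distributions. The correction vanishes wherever revenue is differentiable in the budgets (Theorem~\ref{thm:ci}). The results apply to budget-split A/B tests (Corollary~\ref{cor:ab}).

\paragraph{Notations.}
There are $n$ buyers. We write $Qf=\int f\,dQ$, $a\cdot b$ for the inner product, $a(S)=\sum_{i\in S}a_i$, and $a^\pm$ for positive and negative parts. The vector $\one_S$ is the indicator of $S$, and $\one=\one_{[n]}$. Inequalities, logarithms and exponentials of vectors are coordinatewise, and $\|\cdot\|$ is the Euclidean norm. The one-sided directional derivative of $f$ at $b$ is $f'(b;z)$. The upper $\alpha$-quantile of $\cN(0,1)$ is $z_\alpha$. Earlier work and the sources of our tools are discussed in App.~\ref{app:related}.

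\section{Statistical Model for First-Price Pacing Equilibrium}

\subsection{The Limit FPPE and the Observed FPPE}

Items $\theta$ are drawn from a probability measure $P$ and have values $v(\theta)\in[0,1]^n$; the upper bound $1$ is a choice of units. The budgets are $b>0$, and we put $\bmin=\min\{1/n,b_1,\dots,b_n\}$. The sample is $\gamma=(\theta^1,\dots,\theta^t)$, with empirical measure $P_t$.

We use logarithmic multipliers $y=\log\beta$. The price of an item is $p_y(\theta)=\max_ie^{y_i}v_i(\theta)$. A \emph{payment rule at $y$} is a measurable map $\pi$ from items to $\R^n_+$ such that $\sum_i\pi_i=p_y$, and $\pi_i(\theta)>0$ only if $i$ is a highest bidder on $\theta$. Thus $\pi_i$ is the price times buyer $i$'s share of the item.

\begin{defn}[FPPE]\label{def:fppe}
Let $Q$ be a probability measure on items and let $c\ge0$ be a budget vector. An FPPE for $(Q,c)$ consists of $y\le0$ and a payment rule $\pi$ at $y$ whose leftover $\delta=c-Q\pi$ satisfies $\delta\ge0$ and $\delta_iy_i=0$ for all $i$.
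\end{defn}

For $c>0$ an FPPE exists and $y$ is unique, but $\pi$ need not be. For $Q=P$ we denote the multipliers, the revenue and the total leftover by
\[
y(c),\qquad R(c)=Pp_{y(c)},\qquad L(c)=\one\cdot c-R(c).
\]
For $Q=P_t$ we write $\hat y,\hat R,\hat L$. The limit FPPE has $\beta^*=e^{y(b)}$, prices $p^*$ and revenue $\REV^*=R(b)$. The observed FPPE has $\beta^\gamma=e^{\hat y(b)}$, prices $p^\gamma$ and revenue $\REV^\gamma=\hat R(b)$.

\subsection{Convex Programs for FPPE}

In these coordinates the dual Eisenberg--Gale program \citep{conitzer,gao} is
\begin{equation}\label{eq:V}
V(c)=\max_{y\le0}\{c\cdot y-\Phi(y)\},\qquad \Phi(y)=Pp_y .
\end{equation}
The maximum is attained for $c>0$. The subdifferential of the convex integral $\Phi$ is the set of integrals of subgradients \citep{strassen}, so $\partial\Phi(y)=\{P\pi:\pi\text{ a payment rule at }y\}$. Hence the optimality condition of \eqref{eq:V} is Definition~\ref{def:fppe}.

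Lemma~\ref{lem:comp} in App.~\ref{app:prop} shows that the maximizer is unique, that $y$ and $L$ are nondecreasing, and that
\begin{equation}\label{eq:lip}
\|y(c')-y(c)\|_\infty\le\|\log c'-\log c\|_\infty,\qquad |L(c')-L(c)|\le\|c'-c\|_1 .
\end{equation}
So $V$ is convex with $\nabla V=y$, and $R(c)=c\cdot y(c)-V(c)$. Since $V(c)-V(b)$ lies between $(c-b)\cdot y(b)$ and $(c-b)\cdot y(c)$, we get
\begin{equation}\label{eq:Ry}
R(c)-R(b)=b\cdot\big(y(c)-y(b)\big)+O(\|c-b\|^2)\qquad(c\to b),
\end{equation}
with a constant depending only on $b$. All of this holds for $P_t$ as well.

\section{Statistical Inference}

Fix any payment rule $\pi^*$ of the limit FPPE. Define the mean spending, the \emph{spending noise} and its covariance by
\[
m=P\pi^*,\qquad \xi=(P_t-P)\pi^*,\qquad \Sigma=\operatorname{Cov}(\pi^*).
\]
Our starting point is an exact identity. The pair $(y(b),\pi^*)$ is an FPPE for $(P_t,b+\xi)$, with the same leftover as in the limit market. In particular, when $b+\xi>0$,
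\begin{equation}\label{eq:pivot}
y(b)=\hat y(b+\xi),\qquad L(b)=\hat L(b+\xi).
\end{equation}
This already determines the worst-case error of observed revenue for any number of buyers.

\begin{proposition}\label{prop:first}
In every market, $\E|\REV^\gamma-\REV^*|\le\sqrt{n/t}$. For all $2\le n\le t$ there is a market in which this error is at least $\frac17\sqrt{n/t}$. Proof in App.~\ref{pf:first}.
\end{proposition}

The identity \eqref{eq:pivot} moves the budgets of the \emph{observed} market. To find the law of the estimators we need to move those of the \emph{limit} market instead.

\begin{theorem}[Representation]\label{thm:rep}
There is an absolute constant $C$ with the following property. Let $u\ge1$ and suppose $\sqrt{(n+u)/t}\le\bmin/C$. In every market, with probability at least $1-2e^{-u}$,
\[
\bmin\,\big\|\log\beta^\gamma-y(b-\xi)\big\|_\infty+\big|\REV^\gamma-R(b-\xi)-\one\cdot\xi\big|\le C\sqrt n\Big(\frac{n+u}{t}\Big)^{3/4}.
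\]
There are a market satisfying \textsf{SMO} and \textsf{SCS} and a constant $c_0>0$ such that, for all large $t$, both terms on the left exceed $c_0t^{-3/4}$ with probability at least $c_0$. Proof in App.~\ref{pf:rep}.
\end{theorem}

The proof does not need ties or near-ties to be rare. However many there are, a small change of budgets can be absorbed by reassigning a small amount of spending (Lemma~\ref{lem:stab}). We do not know the optimal dependence on $n$ in Theorem~\ref{thm:rep}. From here on $n$ and $b$ are fixed.

\subsection{Central Limit Theorems}

An estimator $T_t$ of $T$ has \emph{influence function} $D$ if $PD=0$, $P\|D\|^2<\infty$ and $\sqrt t(T_t-T)=t^{-1/2}\sum_\tau D(\theta^\tau)+o_p(1)$. Let $Z\sim\cN(0,\Sigma)$, and let $\cE$ be the range of $\Sigma$. Normal laws may be degenerate.

\begin{theorem}[Characterization]\label{thm:iff}
The following hold in every market.
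\begin{enumerate}[(a)]
\item $\sqrt t(\beta^\gamma-\beta^*)$ converges in distribution if and only if $y'(b;z)$ exists for all $z\in\cE$. In that case
\[
\sqrt t\big(\log\beta^\gamma-\log\beta^*,\ \REV^\gamma-\REV^*\big)\xrightarrow{d}\big(y'(b;-Z),\ \one\cdot Z+b\cdot y'(b;-Z)\big).
\]
\item $\sqrt t(\beta^\gamma-\beta^*)$ has a normal limit if and only if $y'(b;\cdot)$ exists and is linear on $\cE$. In that case $\beta^\gamma$ has influence function $-\operatorname{diag}(\beta^*)\,y'(b;\pi^*-m)$.
\item $\REV^\gamma$ has an influence function if and only if $R'(b;\cdot)$ exists and is linear on $\cE$. In that case it is $p^*-\REV^*-R'(b;\pi^*-m)$.
\end{enumerate}
If $p^*$ is not almost surely confined to $n$ values, then $\cE$ can be replaced by $\R^n$ in all three conditions. Proof in App.~\ref{pf:iff}.
\end{theorem}

Under \textsf{SMO} and \textsf{SCS}, the implicit function theorem shows that $y$ is differentiable at $b$. So (b) and (c) contain the central limit theorems of \citet{LK23}. Utilities $b_i/\beta_i$ and Nash social welfare are smooth functions of $\beta$, and follow by the delta method.

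Call the market \emph{regular} if $R$ is differentiable at $b$. At a regular market put $q=\nabla L(b)=\one-\nabla R(b)\in[0,1]^n$. By (c), the influence function of revenue is $q\cdot(\pi^*-m)$, and
\begin{equation}\label{eq:revclt}
\sqrt t(\REV^\gamma-\REV^*)\xrightarrow{d}\cN(0,\sigma^2),\qquad\sigma^2=q^\top\Sigma q .
\end{equation}

\begin{theorem}[Genericity]\label{thm:generic}
Fix any value distribution.
\begin{enumerate}[(a)]
\item For Lebesgue almost every $b$, both $y$ and $R$ are differentiable at $b$. Hence $\beta^\gamma$ and $\REV^\gamma$ have influence functions and are jointly asymptotically normal.
\item For every $b$, the market with budgets $\lambda b$ is regular for almost every $\lambda>0$.
\end{enumerate}
Proof in App.~\ref{pf:generic}.
\end{theorem}

Scaling all budgets is equivalent to scaling the supply inversely. So (b) says that the revenue central limit theorem holds at almost every traffic level, for any budget profile. This includes equal budgets, about which (a) says nothing. Part (b) uses the structure of the auction, since a general Lipschitz function can be nondifferentiable along an entire ray.

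\begin{proposition}[Sharpness]\label{prop:sharp}
Each of the following occurs with two buyers.
\begin{enumerate}[(a)]
\item Given any null set $A\subset[1,2]$, there is a market in which $\REV^\gamma$ has no influence function at budgets $\lambda b$, for every $\lambda\in A$.
\item There is a market in which neither $\sqrt t(\beta^\gamma-\beta^*)$ nor $\sqrt t(\REV^\gamma-\REV^*)$ converges in distribution.
\item There is a market in which $\sqrt t(\beta^\gamma-\beta^*)$ has a non-normal limit at budgets $\lambda b$, for every $\lambda\in(0,1)$.
\end{enumerate}
Proof in App.~\ref{pf:sharp}.
\end{proposition}

\subsection{Asymptotic Local Minimax Optimality}

\begin{proposition}\label{prop:eff}
Suppose the market is regular, and let $g$ be bounded with $Pg=0$. The limit revenue under the supply $(1+\eps g)\,dP$ is $\REV^*+\eps P[g\,q\cdot(\pi^*-m)]+o(\eps)$. Proof in App.~\ref{pf:eff}.
\end{proposition}

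Thus $q\cdot(\pi^*-m)$ is the efficient influence function. By the local asymptotic minimax theorem \citep[Thm.~25.21]{vdv}, every estimator of revenue has local asymptotic risk at least $\E\,\ell(\cN(0,\sigma^2))$, for every nonnegative symmetric quasi-convex loss $\ell$. This extends the revenue lower bound of \citet{LK23} to all regular markets.

\subsection{Inference}

Let $\eps=t^{-1/4}$. Solve the observed market once more with budgets $(1+\eps)b$, and call the resulting multipliers and prices $\beta^+$ and $p^+$. Define
\[
\hat q_i=1-\frac{\beta_i^+/\beta_i^\gamma-1}{\eps},\qquad
\hat d=p^\gamma-\frac{p^+-p^\gamma}{\eps},\qquad
\hat\sigma^2=P_t\hat d^{\,2}-(P_t\hat d)^2 .
\]
By monotonicity and \eqref{eq:lip}, $\hat q_i$ and $\hat d$ lie in $[0,1]$. The estimator $\hat\sigma^2$ uses only prices, so it does not depend on how ties are broken.

Next we measure how far the observed leftover is from being linear in the budgets. For $t$ with $\log t<\bmin\sqrt t$, let
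\[
\hat e(z)=\sqrt t\,\big[\hat L(b+z/\sqrt t)-\hat L(b)\big]-\hat q\cdot z,\qquad
\hat\eta=\sup_{\|z\|\le\log t}\frac{|\hat e(z)|}{(1+\|z\|)^2}.
\]
For $\alpha\in(0,1)$, our interval is
\begin{equation}\label{eq:ci}
\mathrm{CI}_\alpha=\big[\REV^\gamma\pm\hat w/\sqrt t\,\big],\qquad
\hat w=z_{\alpha/2}\hat\sigma+\frac{200}{\alpha^2}\big(\hat\eta^{1/3}+\hat\eta\big)+\frac1{\log t}.
\end{equation}

\begin{theorem}[Uniform validity and efficiency]\label{thm:ci}
Fix $n$, $b$ and $\alpha$.
\begin{enumerate}[(a)]
\item With the infimum over all value distributions on $[0,1]^n$,
\[
\liminf_{t\to\infty}\ \inf_P\ \Prob(\REV^*\in\mathrm{CI}_\alpha)\ge1-\alpha .
\]
Moreover, $\hat w\le C_\alpha\sqrt n$ for a constant $C_\alpha$ depending only on $\alpha$.
\item At every regular market, $\hat\sigma^2\xrightarrow{p}\sigma^2$ and $\hat w\xrightarrow{p}z_{\alpha/2}\sigma$.
\end{enumerate}
Proof in App.~\ref{pf:ci}.
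\end{theorem}

Uniform validity therefore costs nothing asymptotically at regular markets. If such a market has $\sigma>0$, the uncorrected interval $[\REV^\gamma\pm z_{\alpha/2}\hat\sigma/\sqrt t]$ also has limiting coverage $1-\alpha$.

\begin{remark}
The constants in \eqref{eq:ci} are not tuned, and computing $\hat\eta$ requires an $n$-dimensional search. A simpler interval gives up efficiency but is valid in finite samples. Let $\ell=\log(2n/\alpha)$ and $s_i=\sqrt{2b_i\ell/t}+\ell/(3t)$, and suppose $s<b$. Since $\operatorname{Var}(\pi_i^*)\le b_i$, Bernstein's inequality gives $|\xi_i|\le s_i$ for all $i$ with probability at least $1-\alpha$. On that event, \eqref{eq:pivot} and monotonicity give
\[
\hat y(b-s)\le\log\beta^*\le\hat y(b+s),\qquad \hat L(b-s)\le\one\cdot b-\REV^*\le\hat L(b+s).
\]
\end{remark}

\section{A/B Testing for First-Price Auction Platforms}

In the budget-split design of \citet{LK23}, each of $t$ items is treated independently with probability $\kappa\in(0,1)$. The treated market receives the fraction $\kappa$ of each budget and of the supply, and the control market receives the rest. After rescaling, arm $j\in\{0,1\}$ is an observed FPPE with budgets $b$, its own value distribution, and $t_j$ items. We estimate $\tau_{\REV}=\REV^*(1)-\REV^*(0)$ by $\hat\tau_{\REV}=\REV^\gamma(1)-\REV^\gamma(0)$.

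\begin{corollary}\label{cor:ab}
If both limit markets are regular, then
\[
\sqrt t(\hat\tau_{\REV}-\tau_{\REV})\xrightarrow{d}\cN\Big(0,\frac{\sigma^2(1)}{\kappa}+\frac{\sigma^2(0)}{1-\kappa}\Big),
\]
and $\hat\sigma^2(j)$ is consistent for $\sigma^2(j)$. For any two value distributions and any $b$, the hypothesis holds at budgets $\lambda b$ for almost every $\lambda$. Without any hypothesis, the set of differences $\mathrm{CI}_{\alpha/2}(1)-\mathrm{CI}_{\alpha/2}(0)$ covers $\tau_{\REV}$ with asymptotic probability at least $1-\alpha$, uniformly over both distributions.
\end{corollary}

\begin{proof}
Given $(t_0,t_1)$ the arms are independent, and $t_1/t\to\kappa$ almost surely. Apply \eqref{eq:revclt}, Theorem~\ref{thm:generic}(b) and Theorem~\ref{thm:ci} to each arm.
\end{proof}

\appendix

\section{Related Works}\label{app:related}

\textbf{Inference for pacing equilibria.}
The model, the A/B design and the regular limit theory are due to \citet{LK23}, and are developed further in \citet{LK24b}. The closest result to Theorem~\ref{thm:iff} is that of \citet{LK24a}. Under \textsf{SMO} alone, they identify the limit law of the multipliers as a projected normal law, and they give bootstrap procedures. Monotonicity of FPPE and bounds on the sensitivity of revenue to budgets go back to \citet{conitzer}. Lemma~\ref{lem:comp} is a version of these facts for general supplies.

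\textbf{$M$-estimation.}
Deriving the law of a minimizer from the sensitivity of a linearly perturbed problem is a classical idea \citep{shapiro,king}; see also \citet{duchi} and \citet{davis}. Convex nonsmooth losses are treated by \citet{haberman}, \citet{niemiro} and \citet{brunel}. These works give sufficient conditions for a limit law, whereas Theorem~\ref{thm:rep} needs no differentiability and Theorem~\ref{thm:iff} also proves necessity. Sample quantiles are the one-dimensional precedent. The exponent $3/4$ is that of \citet{bahadur} and \citet{kiefer}, and nonstandard limits are studied by \citet{knight}.

\textbf{Optimal transport.}
The program \eqref{eq:V} resembles the dual of semi-discrete transport, for which \citet{delbarrio} and \citet{sadhu} prove limit theorems for the potentials under regularity conditions. Lemma~\ref{lem:stab} adapts the exchange digraph of \citet{bansil} to ties and leftover budgets. Lemma~\ref{lem:grad}(a) is the uniqueness argument for monotone transport maps \citep{brenier,mccann}.

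\textbf{Nondifferentiable functionals.}
\citet{hirano} and \citet{fang} show that regular estimation and the ordinary bootstrap fail at points of nondifferentiability. Spending a small part of $\alpha$ to localize a nuisance parameter, as in the proof of Theorem~\ref{thm:ci}, is an idea of \citet{berger}.

\section{Properties of FPPE}\label{app:prop}

\begin{lemma}[Comparison]\label{lem:comp}
Let $(y,\pi)$ and $(y',\pi')$ be FPPEs for $(Q,c)$ and $(Q,c')$, with leftovers $\delta$ and $\delta'$.
\begin{enumerate}[(a)]
\item $\one\cdot\delta'-\one\cdot\delta\le\|(c'-c)^+\|_1$.
\item If $c>0$, then $\max_i(y_i'-y_i)\le\log\max\{1,\max_ic_i'/c_i\}$.
\item If $c,c'>0$, then $Q|p_{y'}-p_y|\le\|c'-c\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d\ge0$ let $S=\{i:y_i'-y_i\ge d\}$. Suppose $\pi(S)>0$ on some item. At $y'$, a buyer in $S$ bids at least $e^dp_y$ on it, and every buyer outside $S$ bids less than $e^dp_y$. Hence $\pi'(S)\ge e^d\pi(S)$ on every item.

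(a) Take $d=0$. Outside $S$ we have $y_i'<0$, so $\delta_i'=0$. Therefore
\[
\one\cdot\delta'=c'(S)-Q\pi'(S)\le c'(S)-Q\pi(S)=\delta(S)+(c'-c)(S).
\]

(b) Take $d=\max_i(y_i'-y_i)$, assuming it is positive. On $S$ we have $y_i<0$, so $Q\pi(S)=c(S)>0$. Hence $c'(S)\ge Q\pi'(S)\ge e^dc(S)$.

(c) If $c'\ge c$, then $p_{y'}\ge p_y$ by (b). The total leftover does not decrease, by (a), so $Q(p_{y'}-p_y)\le\|c'-c\|_1$. In general, compare both $c$ and $c'$ with their coordinatewise maximum.
\end{proof}

\begin{lemma}[Stability of payments]\label{lem:stab}
Let $c,c'>0$, and let $(y,\pi)$ be an FPPE for $(P,c)$. There is an FPPE $(y',\pi')$ for $(P,c')$ with $P\|\pi'-\pi\|_1\le5n\|c'-c\|_1$.
\end{lemma}

\begin{proof}
Start from any FPPE $(y',\pi'')$ for $(P,c')$. Let $p,p'$ be the two price functions and $\delta,\delta''$ the two leftovers. Ignore items with $v=0$, and put $x=\pi/p$. For $i\ne j$, let $f_{ij}=x_i\pi_j''$; this is the payment that moves from $i$ to $j$. Define a flow on $\{0,1,\dots,n\}$ by
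\[
F_{ij}=Pf_{ij},\qquad F_{i0}=\delta_i,\qquad F_{0i}=\delta_i''\qquad(i,j\in[n],\ i\neq j).
\]

Put $h=y'-y$ and $h_0=0$. If $f_{ij}(\theta)>0$, then $i$ is a highest bidder at $y$ and $j$ is one at $y'$. So $h_i\le h_j$, and if equality holds then $i$ is also a highest bidder at $y'$. If $F_{i0}>0$, then $y_i=0$ and $h_i\le0$. If $F_{0i}>0$, then $y_i'=0$ and $h_i\ge0$. Thus $h$ is nondecreasing along every edge with positive flow, and constant on every directed cycle.

The net inflow at $i\in[n]$ is
\[
P[\pi_i''-p'x_i]+\delta_i''-\delta_i=c_i'-c_i-P[(p'-p)x_i].
\]
By Lemma~\ref{lem:comp}(c), these numbers have $\ell_1$ norm at most $2\|c'-c\|_1$. Decompose $F=F^{\rm cyc}+F^{\rm path}$ into flows along cycles and along simple paths from net sources to net sinks. The paths have total value at most $2\|c'-c\|_1$, and each has at most $n$ edges. So the entries of $F^{\rm path}$ sum to at most $2n\|c'-c\|_1$.

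Now undo the cycles. With $r_{ij}=F^{\rm cyc}_{ij}/F_{ij}$ and $0/0=0$, set
\[
\pi_i'=\pi_i''+\sum_{j\in[n]\setminus\{i\}}(r_{ij}f_{ij}-r_{ji}f_{ji}).
\]
This vector is nonnegative and sums to $p'$. It is a payment rule at $y'$, because $r_{ij}>0$ implies $h_i=h_j$. Its leftover is $\delta_i''-F^{\rm cyc}_{0i}+F^{\rm cyc}_{i0}\ge0$. This is positive only if $\delta_i''>0$ or $y_i=h_i=0$, and in both cases $y_i'=0$. So $(y',\pi')$ is an FPPE. Finally, $P\|\pi'-p'x\|_1\le2\sum_{i,j}F^{\rm path}_{ij}\le4n\|c'-c\|_1$, and $P\|p'x-\pi\|_1\le\|c'-c\|_1$.
\end{proof}

\section{Technical Lemmas}

\subsection{The observed market is a shifted limit market}

\begin{lemma}\label{lem:shift}
There is an absolute constant $C$ with the following property. Let $u\ge1$, $\varrho=\sqrt{(n+u)/t}$ and $2\varrho\le r\le\bmin/C$. With probability at least $1-2e^{-u}$, we have $\|\xi\|_1\le2\varrho$ and, for all $c$ with $\|c-b\|_1\le r$,
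\[
\bmin\,\|\hat y(c+\xi)-y(c)\|_\infty+|\hat L(c+\xi)-L(c)|\le C\varrho\sqrt{nr}.
\]
\end{lemma}

\begin{proof}
For a sign vector $s\in\{\pm1\}^n$ we have $|s\cdot\pi^*|\le1$. Hoeffding's inequality and a union bound give $\Prob(\|\xi\|_1>2\varrho)\le2^ne^{-2(n+u)}\le e^{-u}$.

Let $r_k=2^{-k}r$, and let $K$ be the first $k$ with $r_k\le\varrho^2$. Put $\mathcal C_0=\{b\}$. For $1\le k\le K$, let $\mathcal C_k$ be an $r_k$-net of the ball $\{\|c-b\|_1\le r\}$, contained in that ball, with at most $2^{(k+2)n}$ points. Give each $c\in\mathcal C_k$ a parent $c^-\in\mathcal C_{k-1}$ with $\|c-c^-\|_1\le2r_k$. Starting from $\pi^{0,b}=\pi^*$, use Lemma~\ref{lem:stab} to choose equilibrium payment rules $\pi^{k,c}$ for $(P,c)$ such that
\[
P\|\pi^{k,c}-\pi^{k-1,c^-}\|_1\le10nr_k .
\]
These choices do not depend on the sample. Put $\xi^{k,c}=(P_t-P)\pi^{k,c}$.

For a sign vector $s$, the function $X=s\cdot(\pi^{k,c}-\pi^{k-1,c^-})$ has $|X|\le2$ and $PX^2\le20nr_k$. By Bernstein's inequality, $(P_t-P)X\le\sqrt{40nr_kx/t}+4x/(3t)$ with probability at least $1-e^{-x}$. Take $x=5k(n+u)$, and use a union bound over $k$, $c$ and $s$. With probability at least $1-e^{-u}$, for all $k$ and $c\in\mathcal C_k$,
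\[
\|\xi^{k,c}-\xi^{k-1,c^-}\|_1\le15\varrho\sqrt{knr_k}+7k\varrho^2 .
\]
Sum these bounds along chains of parents. Since $2^K<2r/\varrho^2$, we have $K^2=O(\sqrt r/\varrho)$. Hence, for an absolute constant $C_1$,
\[
\|\xi^{K,c'}-\xi\|_1\le C_1\varrho\sqrt{nr}\qquad\text{for all }c'\in\mathcal C_K .
\]

Given $c$, choose $c'\in\mathcal C_K$ with $\|c-c'\|_1\le\varrho^2\le\varrho\sqrt r$. Since $nr\le1$, all coordinates of $c$, $c'$, $c+\xi$ and $c'+\xi^{K,c'}$ are at least $\bmin/2$ when $C$ is large. The identity \eqref{eq:pivot} at budgets $c'$ gives $y(c')=\hat y(c'+\xi^{K,c'})$ and $L(c')=\hat L(c'+\xi^{K,c'})$. The claim now follows from \eqref{eq:lip}, applied to both markets.
\end{proof}

\subsection{Gradient maps are determined by their laws}

\begin{lemma}\label{lem:grad}
Let $Z$ be a centered normal vector with support $\cE$. Let $\psi_1,\psi_2$ be Lipschitz gradients of convex functions on $\R^n$.
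\begin{enumerate}[(a)]
\item If $\psi_1(Z)$ and $\psi_2(Z)$ have the same law, then $\psi_1=\psi_2$ on $\cE$.
\item If $\psi_1(Z)$ is normal, then $\psi_1$ is affine on $\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $\psi_1=\nabla U$, and let $U^*$ be the convex conjugate of $U$. Then
\[
Z\cdot\psi_2(Z)\le U(Z)+U^*(\psi_2(Z)).
\]
The right side has the same finite mean as $U(Z)+U^*(\psi_1(Z))=Z\cdot\psi_1(Z)$. So $\E[Z\cdot\psi_2(Z)]\le\E[Z\cdot\psi_1(Z)]$, and by symmetry these means are equal. The displayed inequality is therefore an equality almost surely, which means $\psi_2(Z)=\nabla U(Z)$. Continuity gives the claim.

(b) Let $\Pi$ be the orthogonal projection onto $\cE$. On $\cE$, the map $\Pi\psi_1$ is the gradient of $U|_\cE$. Every normal law on $\cE$ is the law of $\mu+AZ$ for some $\mu$ and some symmetric positive semidefinite $A$. By (a), applied within $\cE$, the map $\Pi\psi_1$ is affine on $\cE$.

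A Lipschitz gradient of a convex function is cocoercive:
\[
\|\psi_1(z)-\psi_1(z')\|^2\le C\,(z-z')\cdot(\psi_1(z)-\psi_1(z')).
\]
For $z,z'\in\cE$ the right side involves only $\Pi\psi_1$. So $\psi_1(Z)$ is a function of $\Pi\psi_1(Z)$, and equals its conditional mean given $\Pi\psi_1(Z)$. By joint normality that conditional mean is affine.
\end{proof}

\subsection{Spending near a Lipschitz curve}

\begin{lemma}\label{lem:curve}
Let $\Gamma:\R\to\R^n$ be Lipschitz. For almost every $\ell$, the following holds with $y=\Gamma(\ell)$ and $a=\Gamma'(\ell)$. There is a continuous function $N:\R^n\to\R$ with
\begin{equation}\label{eq:transl}
N(h+sa)=N(h)+sN(a)\qquad(h\in\R^n,\ s\in\R)
\end{equation}
such that, as $\eps\downarrow0$,
\begin{equation}\label{eq:N}
a\cdot(g-g_0)=\eps N(h)+o(\eps),
\end{equation}
uniformly over bounded $h$, $g\in\partial\Phi(y+\eps h)$ and $g_0\in\partial\Phi(y)$.
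\end{lemma}

\begin{proof}
Outside a set of arbitrarily small measure, a Lipschitz curve and its derivative agree with those of a $C^1$ curve \citep[Sec.~6.6]{evans}. The claim depends only on $(y,a)$, so we may assume that $\Gamma$ is $C^1$. Ignore items with $v=0$.

\emph{Step 1: one group of buyers.}
Fix a nonempty proper $S\subset[n]$ and a bounded open interval $J$ on which
$\min_{i\in S}\Gamma_i'-\max_{j\notin S}\Gamma_j'\ge\omega>0$. Define
\[
\Delta^S_\theta(y)=\max_{i\in S}\big(y_i+\log v_i(\theta)\big)-\max_{j\notin S}\big(y_j+\log v_j(\theta)\big)\in[-\infty,\infty].
\]
When it is finite, $\Delta^S_\theta(\Gamma(\cdot))$ increases at rate at least $\omega$ on $J$. So it has at most one zero $\ell_\theta\in J$. For items that have such a zero, let $T_\theta$ be the set of highest bidders at $\Gamma(\ell_\theta)$. Let $G_\theta\in(0,\infty]$ be the logarithmic gap between their bid and the best bid outside $T_\theta$.

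Define finite measures on $J$ by
\begin{gather*}
\nu(A)=P(\ell_\theta\in A),\qquad \nu^k(A)=P(\ell_\theta\in A,\ G_\theta\le1/k),\\
\nu_T(A)=P\big[p_{\Gamma(\ell_\theta)}\ind\{\ell_\theta\in A,\ T_\theta=T\}\big].
\end{gather*}
At almost every $\ell$ their distribution functions all have finite derivatives. Call the last two $w^k$ and $w_T$. The functions $w^k$ decrease in $k$, and their integrals are at most $\nu^k(J)\to0$. So $w^k\to0$ almost everywhere. Fix an $\ell$ with all these properties. Since $\nu$ has no atom at $\ell$,
\begin{equation}\label{eq:notie}
P(\Delta^S_\theta(y)=0)=0 .
\end{equation}

For $T$ meeting both $S$ and its complement, put
\[
\phi_T(s,h)=\max_{i\in T\cap S}(h_i-sa_i)-\max_{j\in T\setminus S}(h_j-sa_j).
\]
This decreases in $s$ at rate at least $\omega$. Its zero $s_T(h)$ is continuous in $h$, and satisfies $s_T(a)=1$ and $s_T(h+sa)=s_T(h)+s$. Hence $N_S=\sum_Tw_Ts_T$ satisfies \eqref{eq:transl}. We claim that
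\begin{equation}\label{eq:switch}
P\big[\pi(S)-p_{y+\eps h}\ind\{\Delta^S_\theta(y)>0\}\big]=\eps N_S(h)+o(\eps),
\end{equation}
uniformly over $\|h\|_\infty\le K$ and payment rules $\pi$ at $y+\eps h$.

The integrand vanishes unless $|\Delta^S_\theta(y)|\le2K\eps$. For small $\eps$, this forces $\ell_\theta=\ell+\eps s$ with $|s|\le2K/\omega$. Such items have probability $O(\eps)$. Those among them with $G_\theta\le1/k$ have probability at most $4K\eps w^k/\omega+o(\eps)$.

Consider the others. We have $y+\eps h=\Gamma(\ell_\theta)+\eps(h-sa)+o(\eps)$. For small $\eps$ only the buyers in $T_\theta$ can win, so
\[
\Delta^S_\theta(y+\eps h)=\eps\,\phi_{T_\theta}(s,h)+o(\eps)
\]
uniformly. Also, $\Delta^S_\theta(y)>0$ exactly when $s<0$. Thus the integrand equals
\[
(1+O(\eps))\,p_{\Gamma(\ell_\theta)}\big(\ind\{s<s_{T_\theta}(h)\}-\ind\{s<0\}\big),
\]
except when $s$ is within $o(1)$ of $s_{T_\theta}(h)$. The exceptions have probability $o(\eps)$, since $\nu$ is differentiable at $\ell$. Integrating with the measures $\nu_T$ gives $\eps N_S(h)+O(\eps w^k)+o(\eps)$. Letting $k\to\infty$ proves \eqref{eq:switch}.

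\emph{Step 2: summing over groups.}
Countably many triples $(S,J,\omega)$ cover all cases. So for almost every $\ell$, both \eqref{eq:notie} and \eqref{eq:switch} hold for every nonempty proper upper level set $S$ of $a$. Write $a=(\min_ia_i)\one+\sum_S\alpha_S\one_S$ as a sum over these sets.

Let $W_\theta$ be the set of highest bidders at $y$. By \eqref{eq:notie}, $a$ is almost surely constant on $W_\theta$, with value
\[
a_\theta=\min_ia_i+\sum_S\alpha_S\ind\{\Delta^S_\theta(y)>0\}.
\]
Therefore $a\cdot g_0=P[a_\theta p_y]$. By \eqref{eq:switch}, $a\cdot g=P[a_\theta p_{y+\eps h}]+\eps\sum_S\alpha_SN_S(h)+o(\eps)$. Dominated convergence now gives \eqref{eq:N} with
\[
N(h)=P\Big[a_\theta\,p_y\max_{i\in W_\theta}h_i\Big]+\sum_S\alpha_SN_S(h).
\]
The first term also satisfies \eqref{eq:transl}, because $a$ is constant on $W_\theta$.
\end{proof}

\subsection{Variance estimation}

Let $q_t$ and $d_t$ be defined like $\hat q$ and $\hat d$, using the limit market in place of the observed one. Put $\sigma_t^2=q_t^\top\Sigma q_t$. Since $q_t\cdot\pi^*\in[0,1]$, we have $\sigma_t\le1/2$.

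\begin{lemma}\label{lem:var}
Uniformly over value distributions, $\hat q-q_t=O_p(t^{-1/4})$ and $\hat\sigma^2-\sigma_t^2=O_p(t^{-1/4})$. At a regular market, $q_t\to q$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:pivot} and \eqref{eq:lip} at budgets $b$ and $(1+\eps)b$. At both, the observed multipliers are within a factor $1+O_p(t^{-1/2})$ of the limit ones. So $\hat q-q_t$ and $\sup_\theta|\hat d-d_t|$ are $O_p(t^{-1/2}/\eps)=O_p(t^{-1/4})$. As $d_t\in[0,1]$, it follows that $\hat\sigma^2=\operatorname{Var}(d_t)+O_p(t^{-1/4})$.

It remains to compare $d_t$ with $q_t\cdot\pi^*$. Put $a=\one-q_t$. Let $p'$ and $\pi'$ be limit equilibrium prices and payments at budgets $(1+\eps)b$, where the multipliers are $(1+\eps a_i)\beta_i^*$. Each price is at least the bid of any buyer, so
\[
p'\ge\sum_i(1+\eps a_i)\pi_i^*,\qquad p^*\ge\sum_i\frac{\pi_i'}{1+\eps a_i}.
\]
Hence $a\cdot\pi^*\le(p'-p^*)/\eps\le a\cdot\pi'$. If $a_i>0$, then $\beta_i^*<1$ and $m_i=b_i$. Therefore
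\[
P|q_t\cdot\pi^*-d_t|\le a\cdot(P\pi'-m)\le\eps\,a\cdot m\le\eps .
\]
This proves the claim about $\hat\sigma^2$.

For the last claim, $R(c)=c\cdot\nabla V(c)-V(c)$ implies
\[
\frac{V((1+\eps)c)}{1+\eps}-V(c)=\int_1^{1+\eps}\frac{R(sc)}{s^2}\,ds .
\]
Fix $z$, and subtract this identity at $c=b$ from the one at $c=b+\eps z$. Since $\nabla V=y$ is locally Lipschitz and $R$ is differentiable at $b$, we obtain
\[
\eps\,z\cdot\big[y((1+\eps)b)-y(b)\big]+O(\eps^2\|z\|^2)=\eps^2z\cdot\nabla R(b)+o(\eps^2).
\]
Divide by $\eps^2$, let $\eps\to0$, and then scale $z$ toward zero. This gives $[y((1+\eps)b)-y(b)]/\eps\to\nabla R(b)$, that is, $q_t\to q$.
\end{proof}

\section{Proofs for Main Results}

\subsection{Proof of Proposition~\ref{prop:first}}\label{pf:first}

Compare the FPPEs for $(P_t,b+\xi)$ and $(P_t,b)$. Their total leftovers differ by $\REV^\gamma-\REV^*$, so Lemma~\ref{lem:comp}(a) gives $|\REV^\gamma-\REV^*|\le\|\xi\|_1$. Since $\sum_i(\pi_i^*)^2\le1$,
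\[
\E\|\xi\|_1\le\sum_i\sqrt{P(\pi_i^*)^2/t}\le\sqrt{n/t}.
\]

For the lower bound, let $v$ be uniform on the $n$ unit vectors and let $b_i=1/n$. Then $\REV^*=1$, and $\REV^\gamma=\sum_i\min\{1/n,B_i/t\}$ with $B_i\sim\mathrm{Bin}(t,1/n)$. So the expected error is $\frac n{2t}\E|X|$, where $X=B_1-t/n$. Here $\E X^2\ge t/(2n)\ge1/2$ and $\E X^4\le3(\E X^2)^2+\E X^2\le5(\E X^2)^2$. H\"older's inequality gives $\E|X|\ge\sqrt{\E X^2/5}$. The error is therefore at least $\sqrt{n/(40t)}$. \qed

\subsection{Proof of Theorem~\ref{thm:rep}}\label{pf:rep}

Apply Lemma~\ref{lem:shift} with $r=2\varrho$ and $c=b-\xi$. The upper bound follows, because
\[
\REV^\gamma-R(b-\xi)-\one\cdot\xi=L(b-\xi)-\hat L(b).
\]

For sharpness, take $v=(1,U)$ with $U$ uniform on $[0,1]$, and $b=(1/4,2)$. Buyer $2$ is never paced, and buyer $1$ has multiplier $\sqrt{c_1}$ at budgets $c$ near $b$. Both \textsf{SMO} and \textsf{SCS} hold. Let $F_t$ be the empirical distribution function of $U$. Then $\xi_1=(F_t(1/2)-1/2)/2$. Put
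\[
\tilde\beta=\sqrt{1/4-\xi_1},\qquad\beta'=\tilde\beta+t^{-3/4}.
\]

Condition on a value of $F_t(1/2)$ with $-\sqrt t\,\xi_1\in[1,2]$; this range has probability bounded below. The count $t(F_t(\beta')-F_t(1/2))$ is then binomial, with mean $t(\beta'-1/2)+O(1)$ and variance of order $\sqrt t$. So $\beta'F_t(\beta')$ is asymptotically normal, with mean $1/4+O(t^{-3/4})$ and standard deviation of order $t^{-3/4}$. Hence $\beta'F_t(\beta')<1/4$ with probability bounded below. On this event buyer $1$ cannot exhaust her budget with a multiplier at most $\beta'$, so $\beta_1^\gamma>\tilde\beta+t^{-3/4}$.

Finally, apply \eqref{eq:Ry} to $P_t$ at $c=b+\xi$ and to $P$ at $c=b-\xi$. With \eqref{eq:pivot}, this gives
\[
\REV^\gamma-R(b-\xi)-\one\cdot\xi=\tfrac14\log(\beta_1^\gamma/\tilde\beta)+O_p(1/t).
\]
So the revenue remainder has the same order. \qed

\subsection{Proof of Theorem~\ref{thm:iff}}\label{pf:iff}

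Let $Z_t=\sqrt t\,\xi$. It lies in $\cE$ almost surely and converges in distribution to $Z$. Put
\[
\psi_t(z)=\sqrt t\,[y(b+z/\sqrt t)-y(b)].
\]
Theorem~\ref{thm:rep} and \eqref{eq:Ry} give
\begin{equation}\label{eq:psi}
\begin{aligned}
\sqrt t(\log\beta^\gamma-\log\beta^*)&=\psi_t(-Z_t)+o_p(1),\\
\sqrt t(\REV^\gamma-\REV^*)&=\one\cdot Z_t+b\cdot\psi_t(-Z_t)+o_p(1).
\end{aligned}
\end{equation}
By the delta method, we may work with $\log\beta^\gamma$ in place of $\beta^\gamma$.

The maps $\psi_t$ are gradients of convex functions and vanish at $0$. By \eqref{eq:lip}, they have a common Lipschitz constant on balls that exhaust $\R^n$. So every subsequence has a further subsequence that converges locally uniformly to a Lipschitz gradient $\psi$ of a convex function. Along it, $\psi_t(-Z_t)\xrightarrow{d}\psi(-Z)$.

(a) The full sequence converges in law if and only if all these limits $\psi$ give the same law of $\psi(-Z)$. By Lemma~\ref{lem:grad}(a), this holds if and only if they agree on $\cE$, that is, $\psi_t$ converges on $\cE$. Since $y$ is locally Lipschitz and $(t+1)/t\to1$, this is equivalent to the existence of $y'(b;z)$ for all $z\in\cE$. The joint limit follows from \eqref{eq:psi}.

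(b) If the limit is normal, Lemma~\ref{lem:grad}(b) shows that $y'(b;\cdot)$ is affine on $\cE$. It vanishes at $0$, so it is linear. Conversely, if it is linear, then $\psi_t(-Z_t)=-y'(b;Z_t)+o_p(1)$. This is the stated expansion.

(c) Put $\rho_t(z)=\one\cdot z+\sqrt t\,[R(b-z/\sqrt t)-R(b)]$. Theorem~\ref{thm:rep} gives $\sqrt t(\REV^\gamma-\REV^*)=\rho_t(Z_t)+o_p(1)$, which proves sufficiency. Conversely, let $D$ be an influence function. Then $(Z_t,t^{-1/2}\sum_\tau D(\theta^\tau))$ converges to a centered normal pair $(Z,G)$. Any locally uniform subsequential limit $\rho$ of $\rho_t$ satisfies $\rho(Z)=G$ almost surely. So $\rho(Z)=\E[G\mid Z]$, a linear function of $Z$ that does not depend on the subsequence. Hence $R'(b;\cdot)$ exists and is linear on $\cE$.

For the last assertion, suppose that one of the three conditions holds on $\cE$. Then the corresponding statistical property holds. Attach an independent uniform label to each item, and use it to round $\pi^*$ so that a single winner $i(\theta)$ pays the whole price. This changes neither $m$, nor the functions $y$ and $R$, nor the estimators. By what we have proved, the condition also holds on the range $\cE'$ of the new covariance matrix.

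If $a\perp\cE'$, then $a_{i(\theta)}p^*(\theta)$ is almost surely constant. A nonzero constant would confine $p^*$ to $n$ values. So the constant is zero, and $a_i=0$ whenever $m_i>0$. Thus $\cE'$ contains all coordinate directions with $m_i>0$. By Lemma~\ref{lem:stab}, at budgets near $b$ there is an FPPE in which each buyer with $m_i=0$ spends less than $b_i/2$. So $y$ and $R$ do not depend on the budgets of these buyers near $b$, and the condition holds on $\R^n$. The converse is immediate. \qed

\subsection{Proof of Theorem~\ref{thm:generic}}\label{pf:generic}

Part (a) follows from \eqref{eq:lip}, Rademacher's theorem and Theorem~\ref{thm:iff}.

For (b), apply Lemma~\ref{lem:curve} to the Lipschitz curve $\Gamma(\ell)=y(e^\ell b)$. The set $I(c)=\{i:y_i(c)=0\}$ increases with $c$, so it changes at most $n$ times along the ray. Fix an $\ell$ at which the lemma applies and $I$ is locally constant along the ray. Rename $e^\ell b$ as $b$, and write $y=y(b)$ and $a=\Gamma'(\ell)$. We show that $\nabla R(b)=a$.

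Every $c$ near $b$ lies between two nearby multiples of $b$. So $I(c)$ equals a fixed set $I$ near $b$. On $I$ we have $a_i=0$, and outside $I$ every buyer spends her whole budget. Hence the spending vector $g$ of any FPPE at $c$ satisfies $a\cdot g=a\cdot c$.

Let $z$ range over a bounded set, and define $h$ by $y(b+\eps z)=y+\eps h$. Then $h$ is bounded and vanishes on $I$. By \eqref{eq:N}, uniformly in $z$,
\begin{equation}\label{eq:Nh}
N(h)=a\cdot z+o(1).
\end{equation}
For $z=b$ we have $h\to a$, so $N(a)=a\cdot b$. By \eqref{eq:Ry}, there is a constant $C_0$ with
\begin{equation}\label{eq:Rh}
|\Phi(y+\eps h)-\Phi(y)-\eps\,b\cdot h|\le C_0\eps^2 .
\end{equation}
It therefore suffices to prove that $b\cdot h-N(h)\to0$.

Fix $s\in\R$ and put $y''=y+\eps(h+sa)$. For small $\eps$ we have $y''\le0$, since $h$ and $a$ vanish on $I$. Integrate the derivative of $\Phi$ along the segment from $y+\eps h$ to $y''$. By \eqref{eq:N} and \eqref{eq:transl},
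\[
\Phi(y'')=\Phi(y+\eps h)+\eps s\,a\cdot b+\eps^2\big(sN(h)+\tfrac12s^2a\cdot b\big)+o(\eps^2).
\]
Use $y''$ as a feasible point in \eqref{eq:V} with budgets $(1+\eps s)b$. With \eqref{eq:Rh}, this gives
\[
V((1+\eps s)b)\ge V(b)+\eps s\,b\cdot y+\eps^2\Big(\tfrac12s^2a\cdot b+s\big(b\cdot h-N(h)\big)-C_0\Big)+o(\eps^2).
\]
On the other hand, integrating $\nabla V=y$ along the ray gives
\[
V((1+\eps s)b)=V(b)+\eps s\,b\cdot y+\tfrac12\eps^2s^2a\cdot b+o(\eps^2).
\]
So $s(b\cdot h-N(h))\le C_0+o(1)$, uniformly in $z$. The constant $C_0$ does not depend on $s$, which may be arbitrarily large and of either sign. Hence $b\cdot h-N(h)\to0$ uniformly. By \eqref{eq:Nh} and \eqref{eq:Rh}, $R(b+\eps z)=R(b)+\eps\,a\cdot z+o(\eps)$. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}\label{pf:sharp}

Let $\varphi$ be $1$-Lipschitz with $\varphi(0)=0$. For $c_1\in[1/16,1/3]$ put
\[
s=\log(8c_1),\qquad B(c_1)=\tfrac12\exp\big(s/2+\varphi(s)/6\big).
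\]
Both $B(c_1)$ and $c_1/B(c_1)$ are continuous, strictly increasing and take values in $(0,1)$. So there is a continuous distribution function $F$ on $[0,1]$ with $B(c_1)F(B(c_1))=c_1$. Take $v=(1,X)$ with $X\sim F$, and $b=(1/8,2)$. For $c_2>1$ the multipliers are $(B(c_1),1)$. The price takes infinitely many values, so Theorem~\ref{thm:iff} applies with $\R^2$ in place of $\cE$.

(a) By \eqref{eq:Ry}, for $\lambda\in[1,2]$ the function $R$ is differentiable at $\lambda b$ if and only if $\varphi$ is differentiable at $\log\lambda$. For every null set in $\R$ there is a Lipschitz function that is differentiable at none of its points \citep{zahorski}. Take such a $\varphi$ for the set $\log A$.

(b) Take $\varphi(s)=\frac12s\sin\log|s|$. It has no one-sided derivative at $0$, so the multipliers have no limit law. By \eqref{eq:psi}, for every $\phi\in\R$ the rescaled revenue error converges along a subsequence to
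\[
Z_2+\tfrac12Z_1-\tfrac1{12}Z_1\sin(\phi+\log|Z_1|).
\]
Here $\Sigma_{11}>0$. The second moment of this variable is a trigonometric polynomial in $\phi$. Its coefficient of $e^{2\mathrm i\phi}$ is a nonzero multiple of $\E|Z_1|^{2+2\mathrm i}$, which is nonzero because the gamma function has no zeros. So the subsequential limit laws are not all equal.

(c) Let $v$ equal $(1,1)$ or $(1,0)$ with probability $1/2$ each, and let $b=(1/2,1/2)$. For $\lambda<1$ and $c$ near $\lambda b$, the multiplier of buyer $2$ is $\max\{2c_2,c_1+c_2\}$ and that of buyer $1$ is $\min\{2c_1,c_1+c_2\}$. The space $\cE$ is spanned by $(1,-1)$. The directional derivative exists on $\cE$ but is not linear there. \qed

\subsection{Proof of Proposition~\ref{prop:eff}}\label{pf:eff}

Let $\zeta=P[g\pi^*]$. By Lemma~\ref{lem:stab}, there is an FPPE $(y',\pi')$ for $(P,b-\eps\zeta)$ with $P\|\pi'-\pi^*\|_1=O(\eps)$. The same pair is an FPPE, with the same leftover, for the supply $(1+\eps g)\,dP$ and the budgets $b-\eps\zeta+\eps P[g\pi']=b+O(\eps^2)$. By \eqref{eq:lip}, the total leftover for this supply at budgets $b$ is
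\[
L(b-\eps\zeta)+O(\eps^2)=L(b)-\eps\,q\cdot\zeta+o(\eps).
\]
Subtracting from $\one\cdot b$ gives the claim. \qed

\subsection{Proof of Theorem~\ref{thm:ci}}\label{pf:ci}

Both terms in the definition of $\hat e(z)$ lie in $[-\|z^-\|_1,\|z^+\|_1]$, by Lemma~\ref{lem:comp}(a). Hence
\begin{equation}\label{eq:ebound}
|\hat e(z)|\le\sqrt n\,\|z\| .
\end{equation}
This gives $\hat\eta\le\sqrt n/4$, and the bound on $\hat w$ follows.

Define the deterministic quantities
\[
e_t(z)=\sqrt t\,[L(b)-L(b-z/\sqrt t)]-q_t\cdot z,\qquad
\eta=\sup_{\|z\|\le\frac12\log t}\frac{|e_t(z)|}{(1+\|z\|)^2}.
\]
Let $Z_t=\sqrt t\,\xi$. Apply Lemma~\ref{lem:var}, and Lemma~\ref{lem:shift} with $u=\log t$ and $r=2\sqrt{n/t}\,\log t$. With probability tending to one uniformly in $P$, we have $\|Z_t\|\le\frac12\log t$, $|\hat\sigma-\sigma_t|\le t^{-1/10}$, $|(\hat q-q_t)\cdot Z_t|\le t^{-1/5}$, and
\begin{equation}\label{eq:star}
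|\hat e(Z_t)-\hat e(Z_t-z)-e_t(z)|\le t^{-1/5}\qquad\text{for all }\|z\|\le2\log t .
\end{equation}
We work on this event, with $t$ large. By \eqref{eq:pivot}, $\sqrt t(\REV^\gamma-\REV^*)=\hat q\cdot Z_t+\hat e(Z_t)$. So \eqref{eq:star} with $z=Z_t$ gives
\begin{equation}\label{eq:err}
\sqrt t\,|\REV^\gamma-\REV^*|\le|q_t\cdot Z_t|+\eta(1+\|Z_t\|)^2+2t^{-1/5}.
\end{equation}

\emph{Proof of (a).} Define a deterministic radius $k$ by
\[
k^2=\max\big\{8/\alpha,\ \min\{\eta^{-1/2},\tfrac14\log^2t\}\big\},
\]
and consider the events
\[
1+\|Z_t\|\le k,\qquad |q_t\cdot Z_t|\le\sigma_t\,z_{(\alpha-4/k^2)/2}+\frac1{2\log t}.
\]
Since $\E\|Z_t\|^2\le1$, Markov's inequality shows that the first fails with probability at most $4/k^2\le\alpha/2$. The second fails with probability at most $\alpha-4/k^2+o(1)$, uniformly in $P$. To see this, use the Berry--Esseen theorem when $\sigma_t\ge\log^{-2}t$, and Chebyshev's inequality otherwise. So both events hold with probability at least $1-\alpha-o(1)$. Assume from now on that they do.

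The standard normal density on $[z_{\alpha/2},z_{\alpha/4}]$ is at least $\sqrt{2/\pi}\,\alpha/4$, and $\sigma_t\le1/2$. Hence $\sigma_t\,z_{(\alpha-4/k^2)/2}\le\sigma_tz_{\alpha/2}+6/(\alpha k^2)$. By \eqref{eq:err}, coverage follows once we show
\begin{equation}\label{eq:goal}
\frac6{\alpha k^2}+\eta k^2\le\frac{200}{\alpha^2}\big(\hat\eta^{1/3}+\hat\eta\big)+O(\log^{-2}t).
\end{equation}

If $\eta\le16\log^{-4}t$, then $k^2=\frac14\log^2t$ and the left side is $O(\log^{-2}t)$. Otherwise $k^2=\max\{8/\alpha,\eta^{-1/2}\}$. For $\|z\|\le\frac12\log t$, \eqref{eq:star} gives
\[
|e_t(z)|\le\hat\eta\,\big[k^2+(k+\|z\|)^2\big]+t^{-1/5}\le2k^2(1+\|z\|)^2\hat\eta+t^{-1/5}.
\]
Since $t^{-1/5}\le\eta/3$ for large $t$, we obtain $\eta\le3k^2\hat\eta$. Together with $k^{-4}\le\eta$, this gives $k^{-2}\le(3\hat\eta)^{1/3}$. Finally, $\eta k^2=k^{-2}$ if $k^2=\eta^{-1/2}$, and $\eta k^2\le3k^4\hat\eta=192\hat\eta/\alpha^2$ if $k^2=8/\alpha$. This proves \eqref{eq:goal}.

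\emph{Proof of (b).} At a regular market, Lemma~\ref{lem:var} gives $q_t\to q=\nabla L(b)$ and $\hat\sigma^2\xrightarrow{p}\sigma^2$. Hence $e_t\to0$ locally uniformly. Fix $K$. Two applications of \eqref{eq:star} show that, for $\|z\|\le K$,
\[
|\hat e(z)|\le|e_t(Z_t)|+|e_t(Z_t-z)|+2t^{-1/5}.
\]
The right side is $o_p(1)$ uniformly over these $z$, because $Z_t$ is tight. For $\|z\|>K$, \eqref{eq:ebound} bounds the ratio defining $\hat\eta$ by $\sqrt n/K$. Since $K$ is arbitrary, $\hat\eta\xrightarrow{p}0$, and so $\hat w\xrightarrow{p}z_{\alpha/2}\sigma$. \qed

\end{document}
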